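# A multipoint stress–multipoint flux mixed finite element method for the Biot system on grids without shape regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two cell-centered mixed finite element methods for the Biot system on arbitrary simplicial grids in two and three dimensions. The grid enters the estimates through one number $\theta$. On triangles, $\theta$ is comparable to the largest value of $h_E^2/\sin\varphi_E$, where $\varphi_E$ is the largest angle of the element $E$. The first method has one displacement vector and one pressure per cell, and its energy error is $O(\theta^{1/2}+\Delta t)$. The second also has one rotation per cell, and its energy error is $O(h+\theta+\Delta t)$. The constants depend only on the dimension. Under the maximum angle condition, both methods are therefore first order and locking-free for every aspect ratio. On layered grids with arbitrarily thin layers and pinch-outs we also prove a uniform inf-sup condition for the rotation. The condition $\theta\to0$ is weaker than the circumradius condition for linear finite elements, and it is sharp: on Schwarz lantern grids, no conservative method with edgewise linear tractions converges without it.

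## 1 Introduction

The Biot system describes flow in a deformable porous solid. In subsurface applications the grid follows the strata. Its cells are much wider than they are thick, neighboring layers consist of different rocks, and layers pinch out to zero thickness. Cell-centered schemes are attractive for such models because they are locally conservative and have few unknowns.

Ambartsumyan, Khattatov and Yotov [5] derived such a scheme from the five-field formulation of Lee [16]. They combined the multipoint stress (MSMFE) method [4] with the multipoint flux (MFMFE) method [23]. They proved first order convergence on shape-regular, quasi-uniform grids, for solutions whose stress and rotation belong to $H^1(\Omega)$. The other analyses of cell-centered schemes for elasticity and poroelasticity that we know also assume shape regularity [14, 17, 18, 22]. The main obstacle is the symmetry of the stress. Its weak enforcement is analyzed through an inf-sup condition of Stokes type, and such conditions can degenerate on stretched grids [3].

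Much more is known for scalar problems. Linear elements converge under the maximum angle condition [9, 13] and under the weaker circumradius condition [15], and they can fail otherwise [19]. Mixed interpolation under the maximum angle condition is treated in [1, 2, 6]. For elasticity, Pechstein and Schöberl [20] analyzed a mixed method with tangentially continuous displacements on anisotropic prisms. For the Biot system, Zhao, Chung and Park [24] tested a staggered discontinuous Galerkin method on anisotropic grids. Neither method is cell-centered.

In this paper we remove the shape regularity assumption. Method I has the unknowns and the stencil of [5]. Method II keeps one rotation per cell. Their energy errors are bounded on every simplicial grid with a constant that depends only on the dimension (Theorems 6.1 and 6.2). Only elementwise regularity of the solution enters, so the coefficients may jump across every face. To our knowledge, these are the first error estimates for a cell-centered discretization of elasticity or poroelasticity that are uniform in the aspect ratio. They also give convergence on grids where linear and lowest order Raviart–Thomas elements fail. Theorem 7.1 shows that the remaining condition on the grid cannot be weakened.

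Our approach bounds the stress error without an inf-sup condition. The $\mathcal{BDM}_1$ interpolant of a symmetric stress balances forces and torques exactly on every cell, and it is pointwise symmetric up to $O(\theta)$. Method II uses the first fact. Method I uses the second: it replaces the symmetry constraint by a rotational stiffness of size $\theta$. Relaxing a constraint by a penalty is classical [11]. Method II is the MSMFE-0 scheme of [4], built on the spaces of [7], with an added torque term and coupled to the flow.

The results have the following limits. The cells are simplices, and the coefficients are constant on each cell. Method I needs an elementwise $H^2$ stress to attain first order. The $L^2$ bound for the displacement has an additional geometric factor, which is bounded under the maximum angle condition. We prove convergence of the rotation only for Method II on layered grids. We do not decide whether the unmodified method of [5] is uniformly stable on stretched grids.

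Section 2 states the model, and Section 3 defines the methods. Section 4 proves solvability and derives the cell-centered system. Sections 5 and 6 contain the stability and error analysis. Section 7 proves the lower bound.

## 2 Model problem and a fully mixed weak formulation

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a connected Lipschitz polytope, scaled so that $\operatorname{diam}\Omega\le1$. Let $\mathbb M$, $\mathbb S$ and $\mathbb N$ be the spaces of all, symmetric and skew-symmetric $d\times d$ matrices. The symmetric, skew and trace-free parts of a matrix are denoted by $\operatorname{sym}$, $\operatorname{skw}$ and $\operatorname{dev}$. The divergence acts on rows.

The unknowns are the total stress $\sigma\in\mathbb S$, the displacement $u$, the rotation $\gamma\in\mathbb N$, the Darcy velocity $z$ and the pressure $p$. With the effective stress $s=\sigma+\alpha pI$, the equations on $\Omega\times(0,T]$ are
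$$
\nabla u=As+\gamma,\qquad -\operatorname{div}\sigma=f,\qquad K^{-1}z+\nabla p=0,\qquad \partial_t(c_0p+\alpha\operatorname{div}u)+\operatorname{div}z=q. \tag{2.1}
$$
The compliance $A:\mathbb S\to\mathbb S$ and the permeability $K$ are symmetric and positive definite, $c_0\ge0$, and $0\le\alpha\le1$. We impose $p(0)=p_0$ and
$$
u=0\ \text{on }\Gamma_D^u,\qquad \sigma n=0\ \text{on }\Gamma_N^u,\qquad p=0\ \text{on }\Gamma_D^p,\qquad z\cdot n=0\ \text{on }\Gamma_N^p .
$$
Each pair $\Gamma_D^*,\Gamma_N^*$ partitions $\partial\Omega$ into polytopal pieces, and $|\Gamma_D^*|>0$.

Let $\mathbb X$ consist of the fields $\tau\in H(\operatorname{div};\Omega,\mathbb M)$ such that $(\tau,\nabla v)+(\operatorname{div}\tau,v)=0$ for all $v\in H^1(\Omega,\mathbb R^d)$ vanishing on $\Gamma_D^u$. Define $Z\subset H(\operatorname{div};\Omega)$ in the same way with $\Gamma_D^p$. The constitutive laws then give
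$$
(\nabla u,\tau)+(u,\operatorname{div}\tau)=0\quad\forall\tau\in\mathbb X,\qquad (K^{-1}z,\zeta)-(p,\operatorname{div}\zeta)=0\quad\forall\zeta\in Z. \tag{2.2}
$$
Throughout, we consider a solution with
$$
\sigma\in W^{1,1}(0,T;\mathbb X),\quad u\in W^{1,1}(0,T;H^1),\quad p\in W^{1,1}(0,T;L^2),\quad z\in C([0,T];L^2)\cap L^2(0,T;Z). \tag{2.3}
$$

The estimates in unweighted norms use one more assumption.

**(H)** $|\Gamma_N^u|>0$, and $a_0|\operatorname{dev}\tau|^2\le A\tau:\tau\le a_1|\tau|^2$ for all $\tau\in\mathbb S$, with $a_0>0$.

For an isotropic body one can take $a_0=1/(2\mu_{\max})$ and $a_1=1/(2\mu_{\min})$, for every $\lambda\ge0$. We set $\beta=c_0+\alpha^2AI:I$, which in that case equals $c_0+\alpha^2/(\lambda+2\mu/d)$.

The letter $C$ denotes a constant that depends only on $d$. A constant $C_*$ may also depend on $\Omega$, on the boundary partitions, and on $a_0$ and $a_1$.

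**Lemma 2.1.** (a) Let $g\in L^2(\Omega)$, and let $\Gamma$ be one of the boundary parts, with $|\Gamma|>0$. There is $v\in H^1(\Omega,\mathbb R^d)$ with $\operatorname{div}v=g$, $v=0$ on $\partial\Omega\setminus\Gamma$, and $\|v\|_1\le C_*\|g\|$. If $g$ has mean zero, one can take $v\in H^1_0$.

(b) Let $g\in L^2(\Omega,\mathbb R^d)$. There is $\rho\in H^1(\Omega,\mathbb S)$ with $\operatorname{div}\rho=g$, $\rho=0$ on $\Gamma_N^u$, and $\|\rho\|_1\le C_*\|g\|$.

*Proof.* For $g$ of mean zero, (a) is Bogovskii's theorem [12]. For $g$ orthogonal to the rigid motions, (b) holds with $\rho\in H^1_0$. This is dual to the fact that $\operatorname{sym}\nabla:L^2\to H^{-1}$ has closed range [8].

The remaining moments of $g$ are matched by finitely many fixed smooth fields supported near a flat piece of $\Gamma$, respectively of $\Gamma_D^u$. This is possible because a constant or a rigid motion that vanishes on such a piece is zero. ∎

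## 3 Mixed finite element discretization

### 3.1 Grids and spaces

Let $\mathcal T_h$ be any conforming partition of $\Omega$ into simplices that resolves the boundary parts. We assume that $A$, $K$, $\alpha$ and $c_0$ are constant on each element $E$. Let $h_E$ be the diameter of $E$ and $x_E$ its centroid. Let $a_E$ be the largest eigenvalue of $A|_E$, let $k_E$ be the smallest eigenvalue of $K|_E$, and put $k_0=\min_E k_E$.

Consider the invertible matrices $L$ whose columns are unit tangents of $d$ edges of $E$, and define
$$
\kappa_E=\min_L\|L^{-1}\|\ge1,\qquad \theta_E=\kappa_Eh_E^2 .
$$
The maxima of $h_E,\kappa_E,\theta_E$ over the grid are $h,\kappa,\theta$.

For a triangle with largest angle $\varphi_E$ we have $1\le\kappa_E\sin\varphi_E\le\sqrt2$. Thus $\kappa_Eh_E$ is comparable to the circumradius. For tetrahedra, the maximum angle condition bounds $\kappa_E$ [1, Theorem 2.2]. A bound on $\kappa$ does not restrict aspect ratios or the relative sizes of neighbors.

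**Definition 3.1.** Write $x=(x',x_d)$. A grid is *layered* if it has the following structure.

- There is a shape-regular grid of simplices $B\subset\mathbb R^{d-1}$, all of diameter comparable to $h$, and every element projects onto one of them.
- The elements over $B$ are the sets $E_j=\{x'\in B,\ y_{j-1}(x')<x_d<y_j(x')\}$, $1\le j\le J$. The functions $y_j$ are affine, with uniformly bounded gradients.
- The difference $y_j-y_{j-1}$ vanishes at all vertices of $B$ except one, where it equals $\delta_j>0$.

No lower bound on $\delta_j$ is assumed. Such grids arise when an unfaulted corner-point grid with vertical pillars and flat cells is split into simplices, and those of zero volume are discarded. The vertical edge of $E_j$ and the edges of its top face show that $\kappa$ is bounded. On layered grids, $C_*$ may depend on the constants in Definition 3.1.

The spaces $\mathbb X_h\subset\mathbb X$ and $Z_h\subset Z$ consist of the piecewise affine fields, that is, they are the $\mathcal{BDM}_1$ spaces. The spaces $V_h$ and $W_h$ consist of piecewise constant vectors and scalars. The operator $Q^0$ takes elementwise means.

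### 3.2 A quadrature rule

For an element with vertices $r_0,\dots,r_d$, set
$$
(\phi,\psi)_{Q,E}=\frac{|E|}{d+1}\sum_{i=0}^d\phi(r_i)\cdot\psi(r_i),
$$
and let $(\cdot,\cdot)_Q$ be the sum over all elements. The barycentric coordinates satisfy $\int_E\lambda_i\lambda_j=|E|(1+\delta_{ij})/((d+1)(d+2))$. Hence, for affine $\phi$ and $\psi$,
$$
(\phi,\psi)_{Q,E}=(\phi,\psi)_E+(d+1)(\phi-Q^0\phi,\psi-Q^0\psi)_E . \tag{3.1}
$$
In particular $\|\phi\|_E^2\le(\phi,\phi)_{Q,E}\le(d+2)\|\phi\|_E^2$ on every simplex.

### 3.3 The multipoint stress–multipoint flux methods

For a piecewise constant $\varepsilon>0$, extend the compliance to $\mathbb M$ by
$$
A_\varepsilon\tau=A\operatorname{sym}\tau+\varepsilon^{-1}\operatorname{skw}\tau .
$$
The two methods differ in the rotation space $\mathbb Q_h$ and in $\varepsilon$.

- **Method I:** $\mathbb Q_h=\{0\}$ and $\varepsilon_E=\theta_E/a_E$.
- **Method II:** $\mathbb Q_h$ consists of the piecewise constant $\mathbb N$-valued fields, and $\varepsilon_E=1/a_E$.

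Let $0=t_0<\dots<t_N=T$, $\Delta t_n=t_n-t_{n-1}$, $\Delta t=\max\Delta t_n$, and $D^n\phi=\phi^n-\phi^{n-1}$. Set $p_h^0=Q^0p_0$ and $s_h=\sigma_h+\alpha p_hI$. We seek $(\sigma_h^n,u_h^n,\gamma_h^n,z_h^n,p_h^n)\in\mathbb X_h\times V_h\times\mathbb Q_h\times Z_h\times W_h$ such that, for all test functions $(\tau,v,\xi,\zeta,w)$ in the same space,
$$
(A_\varepsilon s_h^n,\tau)_Q+(u_h^n,\operatorname{div}\tau)+(\gamma_h^n,\tau)=0, \tag{3.2}
$$
$$
(\operatorname{div}\sigma_h^n,v)=-(f^n,v),\qquad (\sigma_h^n,\xi)=-\sum_E\big(f^n,\xi(x-x_E)\big)_E, \tag{3.3}
$$
$$
(K^{-1}z_h^n,\zeta)_Q-(p_h^n,\operatorname{div}\zeta)=0, \tag{3.4}
$$
$$
(c_0D^np_h,w)+(A_\varepsilon D^ns_h,\alpha wI)_Q+\Delta t_n(\operatorname{div}z_h^n,w)=\int_{t_{n-1}}^{t_n}(q,w)\,dt. \tag{3.5}
$$
Equations (3.2)–(3.3) hold for $n\ge0$, and (3.4)–(3.5) hold for $n\ge1$.

Both methods balance mass and force on each element. In Method II, the second equation in (3.3) is the exact balance of torque. Method I has no rotation variable.

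## 4 Solvability and reduction to a cell-centered system

**Lemma 4.1.** On every grid, and for every $\varepsilon>0$, the system (3.2)–(3.5) has a unique solution.

*Proof.* Suppose that $(v,\xi)\in V_h\times\mathbb Q_h$ satisfies $(v,\operatorname{div}\tau)+(\xi,\tau)=0$ for all $\tau\in\mathbb X_h$. Put $m=v+\xi(x-x_E)$ on $E$. Since $\operatorname{div}\tau$ is piecewise constant, the identity reads $\sum_E\langle\tau n,m\rangle_{\partial E}=0$. The traction $\tau n$ is an arbitrary affine function on each face outside $\Gamma_N^u$. Hence the piecewise rigid motion $m$ is continuous and vanishes on $\Gamma_D^u$, so $m=0$. The same argument shows that $\operatorname{div}Z_h=W_h$.

Each step is a square linear system. For zero data, testing with the solution gives $s_h=0$ and $z_h=0$. Then (3.4) gives $p_h=0$, so $\sigma_h=0$. Finally (3.2) gives $u_h=0$ and $\gamma_h=0$. The step $n=0$ is treated in the same way. ∎

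As in [5], take as degrees of freedom the normal components at the vertices of each face. The matrices $M_\sigma$ of $(A_\varepsilon\cdot,\cdot)_Q$ and $M_z$ of $(K^{-1}\cdot,\cdot)_Q$ are then block diagonal, with one positive definite block per vertex. Let $B_u$, $B_p$, $B_z$ and $M_p$ represent $(\operatorname{div}\sigma,v)+(\sigma,\xi)$, $(A_\varepsilon\sigma,\alpha wI)_Q$, $(\operatorname{div}z,w)$ and $(\beta p,w)$.

**Proposition 4.2.** Local elimination of the stress and the velocity leaves the matrix
$$
\begin{pmatrix}B_uM_\sigma^{-1}B_u^T& B_uM_\sigma^{-1}B_p^T\\ -B_pM_\sigma^{-1}B_u^T& M_p-B_pM_\sigma^{-1}B_p^T+\Delta t_nB_zM_z^{-1}B_z^T\end{pmatrix}.
$$
It is positive definite and couples only cells that share a vertex. In Method I its unknowns are one displacement and one pressure per cell.

*Proof.* The formula and the stencil follow from the elimination. The off-diagonal blocks cancel in the quadratic form. The matrices $B_u^T$ and $B_z^T$ are injective by the proof of Lemma 4.1. The matrix $M_p-B_pM_\sigma^{-1}B_p^T$ is a Schur complement of the nonnegative form $(A_\varepsilon s_h,s_h)_Q+(c_0p_h,p_h)$, so it is nonnegative. ∎

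## 5 Stability analysis

### 5.1 Interpolation on an arbitrary simplex

Let $\Pi$ be the canonical $\mathcal{BDM}_1$ interpolant, which preserves the affine moments of the normal component on each face. It acts on matrices by rows. It maps the piecewise $H^1$ fields of $Z$ and $\mathbb X$ into $Z_h$ and $\mathbb X_h$. Integration by parts gives
$$
\operatorname{div}\Pi\zeta=Q^0\operatorname{div}\zeta,\qquad \int_E(\Pi\zeta-\zeta)=\int_E(\operatorname{div}\zeta)(x-x_E). \tag{5.1}
$$
Consequently, **if $\sigma$ is symmetric and $f=-\operatorname{div}\sigma$, then $\Pi\sigma$ satisfies (3.3).**

Under the maximum angle condition, the next lemma is due to Apel and Kempf [6]. We need the dependence on $\kappa_E$. The proof uses fields that are constant along an edge, as in [1, 6].

**Lemma 5.1.** For every simplex $E$ and $m=1,2$,
$$
\|\zeta-\Pi\zeta\|_E\le C\kappa_Eh_E^m|\zeta|_{m,E},\qquad \|\zeta-Q^0\zeta\|_E\le Ch_E|\zeta|_{1,E}.
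$$

*Proof.* The second bound is the Payne–Weinberger inequality for convex sets [10].

Take an edge $r_1-r_0=l\mathbf t$ with $|\mathbf t|=1$, and let $F_i$ be the face opposite $r_i$. For affine functions $g_0,g_1$ that are constant along $\mathbf t$, define
$$
\zeta[g_0,g_1]=g_1\mathbf t+\frac1l\sum_{i=1}^d(g_0-g_1)(r_i)\,\lambda_i\,(r_i-r_0).
$$
The field $\lambda_i(r_i-r_0)$ has zero normal component on all faces except $F_0$, where $(r_i-r_0)\cdot n=l\,\mathbf t\cdot n$. So the normal component of $\zeta[g_0,g_1]$ equals $g_0\mathbf t\cdot n$ on $F_0$, equals $g_1\mathbf t\cdot n$ on $F_1$, and vanishes on the other faces. In the maximum norm on $E$,
$$
\|\zeta[g_0,g_1]\|_\infty\le\|g_1\|_\infty+\frac{h_E}{l}\|g_0-g_1\|_\infty . \tag{5.2}
$$

Projection along $\mathbf t$ defines an affine bijection $\pi:F_1\to F_0$. For $\psi\in H^1(E)$,
$$
\frac1{|F_i|}\int_{F_i}|\psi|\le C\,\frac{\|\psi\|_E+h_E|\psi|_{1,E}}{|E|^{1/2}},\qquad \frac1{|F_1|}\int_{F_1}|\psi\circ\pi-\psi|\le \frac{l\,|\psi|_{1,E}}{|E|^{1/2}} . \tag{5.3}
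$$
The first bound is the trace theorem on the reference simplex. The second follows by integrating $\partial_{\mathbf t}\psi$ along $\mathbf t$, since $d|E|=l\,|F_1|\,|\mathbf t\cdot n_{F_1}|$.

Let $g_i$ be the $L^2(F_i)$ projection of $\psi$ onto affine functions, extended constantly along $\mathbf t$. Then $\Pi(\psi\mathbf t)=\zeta[g_0,g_1]$. On $F_1$, the difference $g_0-g_1$ is the projection of $\psi\circ\pi-\psi$. By affine invariance, the maximum of such a projection is at most $C$ times the mean absolute value of the projected function. Hence (5.2) and (5.3) give
$$
\|\Pi(\psi\mathbf t)\|_E\le C(\|\psi\|_E+h_E|\psi|_{1,E}).
$$

Expanding $\zeta$ in the $d$ edge directions that define $\kappa_E$, we obtain $\|\Pi\zeta\|_E\le C\kappa_E(\|\zeta\|_E+h_E|\zeta|_{1,E})$. Now subtract from $\zeta$ the polynomial of degree $m-1$ whose derivatives of order less than $m$ have the same means. This polynomial is reproduced by $\Pi$, and the Payne–Weinberger inequality completes the proof. ∎

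### 5.2 An inf-sup condition on layered grids

The following theorem is needed only for the rotation. It is related to the stability of Stokes elements on boundary layer patches [21], but it allows three dimensions, varying slopes and pinch-outs.

**Theorem 5.2.** On a layered grid, every piecewise constant $\mathbb N$-valued field $\xi$ satisfies
$$
\|\xi\|\le C_*\,S(\xi),\qquad S(\xi)=\sup\left\{\frac{(\xi,\tau)}{\|\tau\|}:\ 0\ne\tau\in\mathbb X_h,\ \operatorname{div}\tau=0\right\}.
$$

*Proof.* *Step 1: a continuous test field.* Suppose that $U_{ikl}$ is skew in $(i,k)$. Then
$$
V_{ikl}=U_{ikl}-U_{ilk}-U_{kli}
$$
is skew in $(k,l)$, and $V_{ikl}-V_{kil}=2U_{ikl}$. Hence $(\operatorname{div}V)_{ik}=\sum_l\partial_lV_{ikl}$ is divergence-free, and its skew part is $\sum_l\partial_lU_{ikl}$.

Fix a smooth vector field $v$ that vanishes near $\Gamma_N^u$ and satisfies $\int_\Omega\operatorname{div}v=|\Omega|$. Let $\bar\xi$ be the mean of $\xi$ over $\Omega$. Apply the construction to $U_{ikl}=\bar\xi_{ik}v_l$, and then to the solutions of Lemma 2.1(a) for the entries of $\xi-\bar\xi\operatorname{div}v$. We obtain a smooth divergence-free $\tau_0\in\mathbb X$ and a potential $V\in H^1_0$ with
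$$
\operatorname{skw}(\tau_0+\operatorname{div}V)=\xi,\qquad \|\tau_0\|_1+\|V\|_1\le C_*\|\xi\| .
$$

Let $0<\nu<1$. Cut off $V$ at distance comparable to $\nu h$ from the boundary, using Hardy's inequality, and mollify at that scale. This gives $V_\nu\in C_c^\infty(\Omega)$, skew in $(k,l)$, such that $W=V-V_\nu$ satisfies
$$
(\nu h)^{-1}\|W\|+\|W\|_1+\nu h\,|V_\nu|_2\le C_*\|\xi\| . \tag{5.4}
$$
Put $\tau_1=\Pi(\tau_0+\operatorname{div}V_\nu)$. By (5.1), it is divergence-free and has the same element means as $\tau_0+\operatorname{div}V_\nu$. By Lemma 5.1, $\|\tau_1\|\le C_*\nu^{-1}\|\xi\|$.

*Step 2: correction on the nonvertical faces.* Fix the row index $i$, so that $W$ is a skew matrix field, and fix a column $E_1,\dots,E_J$ over $B$. Let $n_j=(-\nabla y_j,1)$. Since $n_j\cdot Wn_j=0$, there is $b_j\in\mathbb R^{d-1}$ with
$$
\int_BW(x',y_j(x'))\,n_j\,dx'=|B|\,(b_j,\ b_j\cdot\nabla y_j). \tag{5.5}
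$$
We have $b_0=b_J=0$ because $W\in H^1_0$.

Let $g_j(x')$ be the affine function with $\int_Bg_j=0$ and $\int_Bg_jx'=|B|b_j$. It depends linearly on $b_j$, and $|g_j|\le C_*|b_j|/h$ on $B$. On $E_j$ define $\zeta=\zeta[g_j,g_{j-1}]$, using the vertical edge with $\mathbf t$ pointing upward.

The field $\zeta$ has continuous normal components, and they vanish on the vertical faces and on $\partial\Omega$. It is divergence-free because its flux through each face is zero. Its first flux moment on the graph of $y_j$ is
$$
\int_Bg_j\,(x',y_j(x'))\,dx',
$$
which equals (5.5). Therefore
$$
\int_{E_j}(\operatorname{div}W-\zeta)=\int_{\partial_vE_j}Wn, \tag{5.6}
$$
where $\partial_vE_j$ is the union of the vertical faces of $E_j$.

Since $|n_j-n_{j-1}|\le C_*\delta_j/h$, the bounds (5.3) give
$$
\frac{|b_{j-1}|}{h}+\frac{|b_j-b_{j-1}|}{\delta_j}\le C_*|E_j|^{-1/2}\big(h^{-1}\|W\|_{E_j}+|W|_{1,E_j}\big).
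$$
By (5.2), the left side bounds $\zeta$ pointwise on $E_j$, up to a factor $C_*$. Collect these fields over all columns and rows into $\tau_2\in\mathbb X_h$. Then $\operatorname{div}\tau_2=0$, and $\|\tau_2\|\le C_*\|\xi\|$ by (5.4).

*Step 3: the vertical faces are a small perturbation.* Let $R=Q^0(\operatorname{div}W-\tau_2)$. We have $|\partial_vE|\le C_*|E|/h$. Combine this with (5.6) and with the multiplicative trace inequality on $B\times\mathbb R$, extending $W$ by zero. The result is
$$
\|R\|^2\le \frac{C_*}{h}\sum_B\|W\|_{\partial B\times\mathbb R}^2\le \frac{C_*}{h}\Big(\frac{\|W\|^2}{h}+\|W\|\,|W|_1\Big)\le C_*\nu\|\xi\|^2 .
$$
Since $\xi$ is skew and piecewise constant,
$$
\|\xi\|^2=(\xi,\tau_1+\tau_2)+(\xi,R)\le C_*\nu^{-1}S(\xi)\|\xi\|+C_*\nu^{1/2}\|\xi\|^2 .
$$
A sufficiently small fixed $\nu$ proves the theorem. ∎

### 5.3 Stability bounds

For piecewise affine matrix fields, without any continuity, put $\|\tau\|_\varepsilon^2=(A_\varepsilon\tau,\tau)_Q$. On $Z_h$ put $\|\zeta\|_K^2=(K^{-1}\zeta,\zeta)_Q$. Let $R^n$ and $G^n$ be linear functionals on these two spaces, and denote their dual norms by $\|\cdot\|_*$.

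Consider discrete fields $\phi_\sigma^n,\phi_u^n,\phi_\gamma^n,\phi_z^n,\phi_p^n$, and write $e=\phi_\sigma+\alpha\phi_pI$. Suppose that, for all discrete test functions,
$$
(A_\varepsilon e^n,\tau)_Q+(\phi_u^n,\operatorname{div}\tau)+(\phi_\gamma^n,\tau)=R^n(\tau),\qquad \operatorname{div}\phi_\sigma^n=0,\qquad(\phi_\sigma^n,\xi)=0 \tag{5.7}
$$
for $n\ge0$, and
$$
(K^{-1}\phi_z^n,\zeta)_Q-(\phi_p^n,\operatorname{div}\zeta)=G^n(\zeta), \tag{5.8}
$$
$$
(c_0D^n\phi_p,w)+(A_\varepsilon D^ne,\alpha wI)_Q+\Delta t_n(\operatorname{div}\phi_z^n,w)=(D^nR)(\alpha wI) \tag{5.9}
$$
for $n\ge1$. Define
$$
\mathcal D=\|\beta^{1/2}\phi_p^0\|+\|R^0\|_*+\sum_n\|D^nR\|_*+\Big(\sum_n\Delta t_n\|G^n\|_*^2\Big)^{1/2}.
$$

**Theorem 5.3.** (a) On every grid, and for every $\varepsilon>0$,
$$
\max_n\big(\|e^n\|_\varepsilon+\|c_0^{1/2}\phi_p^n\|\big)+\Big(\sum_n\Delta t_n\|\phi_z^n\|_K^2\Big)^{1/2}\le C\mathcal D .
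$$

(b) If (H) holds and $\theta\le1$, then for both methods
$$
\max_n\big(\|\phi_\sigma^n\|+\|\beta^{1/2}\phi_p^n\|\big)\le C_*\mathcal D,\qquad \max_n\|\phi_u^n\|+\Big(k_0\sum_n\Delta t_n\|\phi_p^n\|^2\Big)^{1/2}\le C_*\kappa^{1/2}\mathcal D .
$$

(c) For Method II on a layered grid, (H) implies $\max_n\|\phi_\gamma^n\|\le C_*\mathcal D$.

*Proof.* (a) Put $Y_n^2=\|e^n\|_\varepsilon^2+\|c_0^{1/2}\phi_p^n\|^2$. Testing (5.7) at $n=0$ with $\phi_\sigma^0$ gives
$$
\|e^0\|_\varepsilon^2=R^0(e^0-\alpha\phi_p^0I)+(A_\varepsilon e^0,\alpha\phi_p^0I)_Q,
$$
so $Y_0\le C\mathcal D$.

For $n\ge1$, test the increment of (5.7) with $\phi_\sigma^n$, (5.8) with $\Delta t_n\phi_z^n$, and (5.9) with $\phi_p^n$. The terms containing $\phi_u$ and $\phi_\gamma$ vanish. Adding the three equations gives
$$
\tfrac12(Y_n^2-Y_{n-1}^2)+\Delta t_n\|\phi_z^n\|_K^2\le\|D^nR\|_*Y_n+\Delta t_n\|G^n\|_*\|\phi_z^n\|_K .
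$$
Sum over $n$, bound $Y_n$ on the right by $\max_nY_n$, and apply Young's inequality.

(b) By Lemma 2.1(a) there is $v$, vanishing on $\Gamma_D^u$, with $\operatorname{div}v=\operatorname{tr}\phi_\sigma$. Then
$$
0=(\phi_\sigma,\nabla v)=(\operatorname{dev}\phi_\sigma,\nabla v)+d^{-1}\|\operatorname{tr}\phi_\sigma\|^2 .
$$
Therefore $\|\phi_\sigma\|\le C_*\|\operatorname{dev}\phi_\sigma\|=C_*\|\operatorname{dev}e\|\le C_*\|e\|_\varepsilon$, where the last step uses $\varepsilon\le1/a_0$. The identity $\alpha\phi_pI=\operatorname{sym}(e-\phi_\sigma)$ then bounds $\|\beta^{1/2}\phi_p\|$.

Let $\rho$ be a symmetric $H^1$ field. Both methods have $\varepsilon_E^{-1}\le a_1/\theta_E$, and $\kappa_E^2h_E^2=\kappa_E\theta_E$. So Lemma 5.1 gives
$$
\|\Pi\rho\|_\varepsilon^2\le Ca_1\sum_E\big(\|\Pi\rho\|_E^2+\theta_E^{-1}\|\Pi\rho-\rho\|_E^2\big)\le Ca_1\kappa\|\rho\|_1^2 . \tag{5.10}
$$
Choose $\rho$ by Lemma 2.1(b) with $\operatorname{div}\rho=\phi_u^n$. This divergence is piecewise constant, so $(\phi_\gamma^n,\Pi\rho)=0$ by (5.1). Testing (5.7) with $\Pi\rho$ and using $\|R^n\|_*\le\mathcal D$ gives
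$$
\|\phi_u^n\|^2\le C\mathcal D\|\Pi\rho\|_\varepsilon\le C_*\kappa^{1/2}\mathcal D\|\phi_u^n\| .
$$
Similarly, choose $v$ vanishing on $\Gamma_N^p$ with $\operatorname{div}v=\phi_p^n$, and test (5.8) with $\Pi v$. This gives
$$
k_0^{1/2}\|\phi_p^n\|\le C_*\kappa^{1/2}\big(\|\phi_z^n\|_K+\|G^n\|_*\big).
$$

(c) For divergence-free $\tau\in\mathbb X_h$, (5.7) gives $(\phi_\gamma^n,\tau)\le C\mathcal D\|\tau\|_\varepsilon\le C_*\mathcal D\|\tau\|$. Now apply Theorem 5.2. ∎

## 6 Error analysis

### 6.1 Preliminaries

Call a pair $\sigma_I\in W^{1,1}(0,T;\mathbb X_h)$, $z_I\in L^2(0,T;Z_h)$ *admissible* if $\sigma_I(t)$ satisfies (3.3) with the load $f(t)$, and $\operatorname{div}z_I=Q^0\operatorname{div}z$. By (5.1), the pair $(\Pi\sigma,\Pi z)$ is admissible whenever it has this regularity.

Let $P$ be the $L^2$ projection onto $\mathbb Q_h$, so that $P=0$ in Method I and $P=Q^0$ in Method II. Define
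$$
\begin{aligned}
\eta^2&=\sum_E\Big[a_E\big(\|\sigma-\sigma_I\|_E^2+\|\sigma-Q^0\sigma\|_E^2+\|p-Q^0p\|_E^2\big)+\varepsilon_E^{-1}\|\operatorname{skw}\sigma_I\|_E^2+\varepsilon_E\|\gamma-P\gamma\|_E^2\Big],\\
\eta_z&=\|K^{-1/2}(z-z_I)\|+\|K^{-1/2}(z-Q^0z)\| .
\end{aligned}
$$
Let $\dot\eta$ be the expression $\eta$ evaluated on the time derivatives. On $(t_{n-1},t_n]$ put $z^{\Delta t}=z(t_n)$ and $z_h=z_h^n$. The approximation error is
$$
\mathcal A=\eta(0)+\int_0^T\dot\eta\,dt+\|\eta_z\|_{L^2(0,T)}+\|K^{-1/2}(z-z^{\Delta t})\|_{L^2(0,T;L^2)} .
$$
Since $\eta$ is a seminorm of the fields it contains, $\eta(t)\le\mathcal A$ for all $t$. The energy error is
$$
\begin{aligned}
\mathcal E={}&\max_n\Big(\|A^{1/2}\operatorname{sym}(s-s_h)^n\|+\|\varepsilon^{-1/2}\operatorname{skw}\sigma_h^n\|+\|c_0^{1/2}(Q^0p-p_h)^n\|\Big)\\
&+\|K^{-1/2}(z-z_h)\|_{L^2(0,T;L^2)} .
\end{aligned}
$$

### 6.2 Main convergence results

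**Theorem 6.1.** For every grid, every $\varepsilon>0$ and every admissible pair,
$$
\mathcal E\le C\mathcal A .
$$
If (H) holds and $\theta\le1$, then Methods I and II also satisfy
$$
\max_n\big(\|(\sigma-\sigma_h)^n\|+\|\beta^{1/2}(Q^0p-p_h)^n\|\big)\le C_*\mathcal A, \tag{6.1}
$$
$$
\max_n\|(Q^0u-u_h)^n\|+\Big(k_0\sum_n\Delta t_n\|(Q^0p-p_h)^n\|^2\Big)^{1/2}\le C_*\kappa^{1/2}\mathcal A . \tag{6.2}
$$
Under the same assumptions, Method II on a layered grid satisfies $\max_n\|(\gamma-\gamma_h)^n\|\le C_*\mathcal A$.

*Proof.* Let $\bar z_I^n$ be the mean of $z_I$ over $(t_{n-1},t_n)$, and let $s_I=\sigma_I+\alpha Q^0p\,I$. Set
$$
\phi_\sigma=\sigma_I-\sigma_h,\quad \phi_u=Q^0u-u_h,\quad \phi_\gamma=P\gamma-\gamma_h,\quad \phi_z^n=\bar z_I^n-z_h^n,\quad \phi_p=Q^0p-p_h,
$$
and
$$
R(\tau)=(A_\varepsilon s_I,\tau)_Q-(\nabla u-P\gamma,\tau),\qquad G^n(\zeta)=(K^{-1}\bar z_I^n,\zeta)_Q-(K^{-1}z^n,\zeta).
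$$
Then $\phi_p^0=0$. Equations (5.7) and (5.8) follow from (2.2) and admissibility.

To obtain (5.9), integrate the mass equation in (2.1) over one time step, subtract (3.5), and use
$$
R(\alpha wI)=(A_\varepsilon s_I,\alpha wI)_Q-(\alpha\operatorname{div}u,w).
$$

By (3.1) and $\nabla u=As+\gamma$,
$$
\begin{aligned}
R(\tau)={}&\big(A\operatorname{sym}(s_I-s),\tau\big)+(d+1)\big(A\operatorname{sym}(\sigma_I-Q^0\sigma_I),\tau-Q^0\tau\big)\\
&+(\varepsilon^{-1}\operatorname{skw}\sigma_I,\tau)_Q-(\gamma-P\gamma,\operatorname{skw}\tau).
\end{aligned}
$$
The norm $\|\tau\|_\varepsilon$ dominates both $\|A^{1/2}\operatorname{sym}\tau\|$ and $\|\varepsilon^{-1/2}\operatorname{skw}\tau\|$. Moreover,
$$
\|\sigma_I-Q^0\sigma_I\|_E\le\|\sigma-\sigma_I\|_E+\|\sigma-Q^0\sigma\|_E .
$$
Hence $\|R\|_*\le C\eta$. By linearity, $\|D^nR\|_*\le C\int_{t_{n-1}}^{t_n}\dot\eta\,dt$.

In the same way, (3.1) yields
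$$
\|G^n\|_*\le\frac C{\Delta t_n}\int_{t_{n-1}}^{t_n}\big(\eta_z+\|K^{-1/2}(z-z^n)\|\big)\,dt .
$$
Thus $\mathcal D\le C\mathcal A$. All assertions now follow from Theorem 5.3 and the triangle inequality. ∎

To state the rates, we use only elementwise norms. For $m=1,2$ let
$$
N_m^2=\sum_E\big(a_E\|\sigma\|_{m,E}^2+a_E\|p\|_{1,E}^2+a_E^{-1}\|\gamma\|_E^2\big),
$$
and let $\dot N_m$ be the same expression for the time derivatives. Put
$$
M_m=N_m(0)+\int_0^T\dot N_m\,dt+\Big(\int_0^T\sum_Ek_E^{-1}\|z\|_{m,E}^2\,dt\Big)^{1/2},\qquad M_t=\|K^{-1/2}\partial_tz\|_{L^2(0,T;L^2)} .
$$

**Theorem 6.2.** On every simplicial grid with $\theta\le1$,
$$
\begin{aligned}
\mathcal E&\le C\big(\theta^{1/2}M_2+\Delta t\,M_t\big)&&\text{for Method I},\\
\mathcal E&\le C\big(\min\{(h+\theta)M_2,\ \kappa hM_1\}+\Delta t\,M_t\big)&&\text{for Method II},
\end{aligned}
$$
where $C$ depends only on $d$. The same right sides may replace $\mathcal A$ in the other bounds of Theorem 6.1.

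*Proof.* Take $\sigma_I=\Pi\sigma$ and $z_I=\Pi z$. The last term of $\mathcal A$ is at most $\Delta t\,M_t$. By Lemma 5.1, the errors of $Q^0$ contribute at most $ChM_1$. The errors of $\Pi$ contribute at most $C\min\{\theta M_2,\kappa hM_1\}$.

It remains to bound the two terms of $\eta$ that contain $\varepsilon$. Note that $\operatorname{skw}\Pi\sigma=\operatorname{skw}(\Pi\sigma-\sigma)$.

In Method I,
$$
\varepsilon_E^{-1}\|\operatorname{skw}\Pi\sigma\|_E^2+\varepsilon_E\|\gamma\|_E^2\le C\theta_E\big(a_E|\sigma|_{2,E}^2+a_E^{-1}\|\gamma\|_E^2\big).
$$
This is the balance that determines the choice of $\varepsilon$. Since $h\le\theta^{1/2}$ and $\theta\le\theta^{1/2}$, the first estimate follows.

In Method II, the skew term is at most $a_E\|\sigma-\Pi\sigma\|_E^2$. The identity $\partial_k\gamma_{ij}=\partial_j(As)_{ik}-\partial_i(As)_{jk}$ gives $|\gamma|_{1,E}\le Ca_E|s|_{1,E}$. Hence
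$$
\varepsilon_E\|\gamma-Q^0\gamma\|_E^2\le Ca_Eh_E^2\big(|\sigma|_{1,E}^2+|p|_{1,E}^2\big).
$$

The same bounds hold for the time derivatives. ∎

**Remark 6.3.** Assume (H) and the maximum angle condition. Then $\theta\le\kappa h^2$ with $\kappa$ bounded. Both methods approximate $\sigma$, $u$, $z$ and $p$ with order $h+\Delta t$, because $Q^0u$ and $Q^0p$ are first order accurate on any grid. The constants are independent of the aspect ratios, of $\lambda$, $c_0$ and $K$, and of $T$. These parameters enter only through the displayed norms. In Method I, the bound on $\mathcal E$ also gives $\|\operatorname{skw}\sigma_h\|=O(h^2+h\Delta t)$.

Convergence itself requires no regularity beyond (2.3).

**Corollary 6.4.** Fix the coefficients, and consider grids that resolve them, with $\kappa$ bounded and $h,\Delta t\to0$. For both methods there are admissible pairs with $\mathcal A\to0$. Hence all errors in Theorem 6.1 tend to zero.

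*Proof.* Let $\mathbb X_s$ be the space of symmetric fields in $\mathbb X$. For $\sigma\in\mathbb X_s$, let $\sigma_I$ minimize
$$
\sum_E\big(a_E\|\sigma-\tau\|_E^2+\varepsilon_E^{-1}\|\operatorname{skw}\tau\|_E^2\big)
$$
over the fields $\tau\in\mathbb X_h$ that satisfy (3.3) with $f=-\operatorname{div}\sigma$. The map $\sigma\mapsto\sigma_I$ is linear, and the square root $j_h(\sigma)$ of the minimum is a seminorm.

Take $\tau=\Pi\rho$, with $\rho$ from Lemma 2.1(b) and $\operatorname{div}\rho=\operatorname{div}\sigma$. By (5.10), the seminorms $j_h$ are uniformly bounded in the $H(\operatorname{div})$ norm. For smooth $\sigma$, the choice $\tau=\Pi\sigma$ shows that $j_h(\sigma)\to0$.

Smooth fields that vanish near $\Gamma_N^u$ are dense in $\mathbb X_s$. Indeed, suppose that $\sigma\in\mathbb X_s$ is $H(\operatorname{div})$-orthogonal to them, and put $v=\operatorname{div}\sigma$. Then $\operatorname{sym}\nabla v=\sigma$, so $v\in H^1$ by Korn's inequality. Testing up to the boundary gives $v=0$ on $\Gamma_D^u$. Therefore
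$$
\|\sigma\|^2+\|\operatorname{div}\sigma\|^2=(\sigma,\nabla v)+(\operatorname{div}\sigma,v)=0 .
$$
It follows that $j_h(\sigma)\to0$ for every $\sigma\in\mathbb X_s$.

The velocity $z_I$ is constructed in the same way, using Lemma 2.1(a). The remaining terms of $\eta$, $\dot\eta$ and $\eta_z$ tend to zero for $L^2$ fields. Dominated convergence in time and the uniform continuity of $z$ give $\mathcal A\to0$. ∎

## 7 Sharpness of the grid condition

We use the Schwarz lantern grids of [9] on $\Omega=(0,1)^2$. Let $1/h$ and $1/\delta$ be integers, with $\delta\le h/2$. On the line $x_2=j\delta$, place vertices at $x_1=ih$ if $j$ is even. If $j$ is odd, place them at $x_1=(i+\frac12)h$ and at both endpoints.

Each strip consists of isosceles triangles with base $h$ and height $\delta$, and a right triangle at each end. Thus $\kappa$ is comparable to $h/\delta$, and $\theta$ is comparable to $h^3/\delta$.

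**Theorem 7.1.** Let $\zeta\in H^1(\Omega,\mathbb R^2)$, and suppose that $\int_\Omega\chi''(x_1)\zeta_2\,dx\ne0$ for some $\chi\in C_c^\infty(0,1)$. There is $c>0$, independent of $h$ and $\delta$, with the following property. Every $\zeta_h\in H(\operatorname{div};\Omega)$ whose normal component is affine on each horizontal edge satisfies
$$
\|\zeta-\zeta_h\|\ge c\min\{1,h^3/\delta\}-h\big(\|\operatorname{div}\zeta_h\|+|\zeta|_1\big).
$$

*Proof.* Let $\omega$ be smooth and $1$-periodic, equal to $0$ near the integers and to $1$ near the half-integers. Put $w_0=\chi\,\omega(\cdot/h)$ and $w_1=\chi-w_0$. For $i=0,1$ define
$$
\Phi_i(x_2)=\int_0^1w_i''(x_1)\,\zeta_{h,2}(x_1,x_2)\,dx_1 .
$$
Integration by parts shows that $\Phi_i\in H^1(0,1)$, with
$$
\Phi_i'=\int_0^1\Big[w_i''\,(\operatorname{div}\zeta_h-\partial_1\zeta_1)+w_i'''\,(\zeta_{h,1}-\zeta_1)\Big]dx_1 .
$$

If $j\equiv i\pmod2$, then $w_i$ vanishes near every vertex on the line $x_2=j\delta$. Hence $w_i''$ is orthogonal to the affine functions on each edge of that line, and $\Phi_i(j\delta)=0$. Every point of $(0,1)$ is within distance $\delta$ of such a zero.

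Write $H=\|\operatorname{div}\zeta_h\|+|\zeta|_1$. With $C_\chi$ depending only on $\chi$ and $\omega$, we get
$$
\|\Phi_i\|_{L^2(0,1)}\le\delta\|\Phi_i'\|_{L^2(0,1)}\le C_\chi\,\delta h^{-3}\big(\|\zeta-\zeta_h\|+hH\big).
$$
Since $\int_\Omega\chi''\zeta_{h,2}=\int_0^1(\Phi_0+\Phi_1)$, it follows that
$$
0<\Big|\int_\Omega\chi''\zeta_2\Big|\le C_\chi(1+\delta h^{-3})\big(\|\zeta-\zeta_h\|+hH\big).
$$
Rearranging proves the theorem. ∎

The theorem applies to smooth solutions of the Biot system. Take constant isotropic coefficients, $p=0$ and $u=(0,\psi(x_1)\psi(x_2))$, where $0\le\psi\in C_c^\infty(0,1)$ is nonzero. The first row of $\sigma$ satisfies the hypothesis with $\chi=\psi'''$.

Consider any method whose stress lies in $H(\operatorname{div})$, has edgewise affine tractions, and satisfies $\operatorname{div}\sigma_h=-Q^0f$. For this solution,
$$
\|\sigma-\sigma_h\|\ge c'\min\{1,\theta\}-c''h,
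$$
with positive constants independent of the grid. Thus no such method converges on these grids unless $\theta\to0$. Under (H), Methods I and II converge exactly when $\theta\to0$, and Method II attains the lower bound up to a term of order $h$.

Linear and lowest order Raviart–Thomas elements require $h^2/\delta\to0$ on the same grids, already for the Poisson equation [19]. In the range $h^3\ll\delta\le h^2$ they fail, while the stress and the Darcy velocity of both cell-centered methods converge.

## References

1. G. Acosta, T. Apel, R. G. Durán, A. L. Lombardi, Error estimates for Raviart–Thomas interpolation of any order on anisotropic tetrahedra, *Math. Comp.* 80 (2011).
2. G. Acosta, R. G. Durán, The maximum angle condition for mixed and nonconforming elements: application to the Stokes equations, *SIAM J. Numer. Anal.* 37 (1999).
3. M. Ainsworth, G. R. Barrenechea, A. Wachtel, Stabilization of high aspect ratio mixed finite elements for incompressible flow, *SIAM J. Numer. Anal.* 53 (2015).
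4. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, A multipoint stress mixed finite element method for elasticity on simplicial grids, *SIAM J. Numer. Anal.* 58 (2020).
5. I. Ambartsumyan, E. Khattatov, I. Yotov, A coupled multipoint stress–multipoint flux mixed finite element method for the Biot system of poroelasticity, arXiv:2001.04582.
6. T. Apel, V. Kempf, Brezzi–Douglas–Marini interpolation of any order on anisotropic triangles and tetrahedra, arXiv:1911.11666.
7. D. N. Arnold, R. S. Falk, R. Winther, Mixed finite element methods for linear elasticity with weakly imposed symmetry, *Math. Comp.* 76 (2007).
8. D. N. Arnold, K. Hu, Complexes from complexes, *Found. Comput. Math.* 21 (2021).
9. I. Babuška, A. K. Aziz, On the angle condition in the finite element method, *SIAM J. Numer. Anal.* 13 (1976).
10. M. Bebendorf, A note on the Poincaré inequality for convex domains, *Z. Anal. Anwend.* 22 (2003).
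11. M. Bercovier, Perturbation of mixed variational problems. Application to mixed finite element methods, *RAIRO Anal. Numér.* 12 (1978).
12. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011, Section III.3.
13. P. Jamet, Estimations d'erreur pour des éléments finis droits presque dégénérés, *RAIRO Anal. Numér.* 10 (1976).
14. E. Keilegavlen, J. M. Nordbotten, Finite volume methods for elasticity with weak symmetry, arXiv:1512.01042.
15. K. Kobayashi, T. Tsuchiya, A Babuška–Aziz type proof of the circumradius condition, *Jpn. J. Ind. Appl. Math.* 31 (2014).
16. J. J. Lee, Robust error analysis of coupled mixed methods for Biot's consolidation model, *J. Sci. Comput.* 69 (2016).
17. J. M. Nordbotten, Stable cell-centered finite volume discretization for Biot equations, *SIAM J. Numer. Anal.* 54 (2016).
18. J. M. Nordbotten, E. Keilegavlen, Two-point stress approximation: a simple and robust finite volume method for linearized (poro-)elasticity and Stokes flow, arXiv:2405.10390.
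19. P. Oswald, Divergence of FEM: Babuška–Aziz triangulations revisited, *Appl. Math.* 60 (2015); Nonconforming P1 elements on distorted triangulations: lower bounds for the discrete energy norm error, *Appl. Math.* 62 (2017).
20. A. Pechstein, J. Schöberl, Anisotropic mixed finite elements for elasticity, *Internat. J. Numer. Methods Engrg.* 90 (2012).
21. D. Schötzau, C. Schwab, R. Stenberg, Mixed hp-FEM on anisotropic meshes II: hanging nodes and tensor products of boundary layer meshes, *Numer. Math.* 83 (1999).
22. L. Wei, L. Zhao, Parameter-robust preconditioners for a stabilized control-volume discretization of Biot's equations, arXiv:2611.01922.
23. M. F. Wheeler, I. Yotov, A multipoint flux mixed finite element method, *SIAM J. Numer. Anal.* 44 (2006).
24. L. Zhao, E. Chung, E.-J. Park, Locking free staggered DG method for the Biot system of poroelasticity on general polygonal meshes, arXiv:2011.04924.
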